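# Transition-layer solutions of bistable mass-conserving reaction-diffusion systems on analytic planar domains and bodies of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mass-conserving reaction-diffusion systems with bistable kinetics are a basic model of cell polarization. He, Liu and Ye proved that on a ball they have a radial steady state with a sharp internal layer for every admissible mass. Under the same hypotheses on the kinetics, and for the same range of parameters, we prove that layered steady states exist on every bounded planar domain with real-analytic boundary. No symmetry, convexity or nondegeneracy is assumed, the mass is prescribed exactly, and the interface is close to a solution of the relative isoperimetric problem. We obtain an analogous result in every dimension for analytic bodies of revolution whose boundary components meet the axis, and a criterion for degenerate interfaces in general analytic domains.

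## 1. Introduction and Statement of Results

### 1.1. Mass-conserving reaction-diffusion system

A cell can polarize when a protein switches between a slowly diffusing form $u$ and a rapidly diffusing form $v$ while its total amount stays fixed. The wave-pinning model [19] is the standard example. In the scaling of He, Liu and Ye [9], steady states on a bounded domain $\Omega\subset\mathbb R^N$ solve

$$\varepsilon^2\Delta u+f(u,v)=0,\quad \varepsilon D\Delta v-f(u,v)=0\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,\tag{1.1}$$

$$\frac1{|\Omega|}\int_\Omega(u+v)\,dx=M.\tag{1.2}$$

We keep the hypotheses of [9].

- **(A1)** $f\in C^\infty(\mathbb R^2)$. For $v\in(\underline v,\overline v)$, the function $f(\cdot,v)$ has exactly three zeros $h^-(v)<h^0(v)<h^+(v)$, with $f_u<0$ at the outer two and $f_u>0$ at the middle one.
- **(A2)** $f_u<f_v$ at the points $(h^\pm(v),v)$.
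- **(A3)** $J(v)=\int_{h^-(v)}^{h^+(v)}f(u,v)\,du$ has a zero $v^*\in(\underline v,\overline v)$ with $J'(v^*)\ne0$.

Write $h_\pm=h^\pm(v^*)$. The admissible masses are $M\in I_{v^*}=(v^*+h_-,\,v^*+h_+)$. The upper phase must then occupy the volume

$$V=\theta|\Omega|,\qquad \theta=\frac{M-v^*-h_-}{h_+-h_-}\in(0,1).$$

In one dimension, single layers and their stability were studied in [14, 10], and multiple layers in [11]. The closest earlier result is [9, Theorem 1.1]: on a ball there is a radial layered solution for every $M\in I_{v^*}$ and all small $\varepsilon$, uniformly in $D\ge D_0$. For other planar domains, the formal analysis in [12] leads to area-preserving curvature flow.

When the mass constraint is variational, as for the Cahn–Hilliard equation, minimizers converge to isoperimetric sets [18]; see also [4]. Pacard and Ritoré [20] constructed solutions near nondegenerate hypersurfaces of constant mean curvature. Neither approach covers (1.1)–(1.2) on a general domain. The functional $\int u$ is not the natural constraint for the energy, so minimization does not give the exact mass. Nondegeneracy can fail, and a degenerate interface need not be a limit of solutions, even for the Allen–Cahn equation [16, 3].

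### 1.2. Assumptions and statement of main result

From now on $N\ge2$, and $\Omega$ is bounded and connected with real-analytic boundary. A set $E\subset\Omega$ is *regular* if its interface $\Gamma=\overline{\Omega\cap\partial E}$ is a smooth compact hypersurface, transversal to $\partial\Omega$, with $\partial\Gamma=\Gamma\cap\partial\Omega$. We write $n$ for the normal pointing out of $E$ and $H=\operatorname{div}_\Gamma n$ for the mean curvature. Two regular sets are $C^2$-close if a diffeomorphism of $\overline\Omega$ that is $C^2$-close to the identity maps one onto the other.

Let $G$ be a compact group of isometries of $\Omega$, possibly trivial. Let $\mathcal K$ be the collection of sets that minimize the relative perimeter among $G$-invariant subsets of $\Omega$ of volume $V$.

**Theorem 1.1.** *Assume (A1)–(A3), let $M\in I_{v^*}$ and $D_0>0$, and suppose that one of the following holds.*

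*(a) $N=2$ and $G$ is trivial.*

*(b) $N\ge3$, $G=O(N-1)$ fixes an axis, and every component of $\partial\Omega$ meets that axis.*

*(c) $3\le N\le7$, $G$ is trivial, and no value of $H$ is shared by infinitely many members of $\mathcal K$.*

*Then for each $C^2$-neighborhood $\mathcal V$ of $\mathcal K$ there are $\bar\varepsilon,C>0$ with the following property. For all $\varepsilon\in(0,\bar\varepsilon]$ and $D\ge D_0$, there are a classical solution $(u,v)$ of (1.1)–(1.2) and a set $E\in\mathcal V$ with $|E|=V$ such that*

$$\big|u-h_+\mathbf 1_E-h_-\mathbf 1_{\Omega\setminus E}\big|\le C\big(\varepsilon+e^{-\operatorname{dist}(x,\Gamma)/(C\varepsilon)}\big),\qquad |v-v^*|\le C\varepsilon\quad\text{in }\Omega.\tag{1.3}$$

Case (a) covers every analytic planar domain, and cases (a) and (b) cover every admissible mass. The main tool is the following local result, valid in all dimensions. The constants $\tau_1\ne0$, $\tau_2$, $\tau_3$ depend only on $f$, $M$ and $|\Omega|$; see (2.3).

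**Theorem 1.2.** *Assume (A1)–(A3), and let $M\in I_{v^*}$ and $\beta\ge0$. Let $E_0$, with interface $\Gamma_0$, be a $C^2$-local minimizer of perimeter among regular $G$-invariant sets of volume $V$. Put*

$$q(H)=\tfrac12\tau_1H^2+(\tau_2|\Gamma_0|+\tau_3\beta)H.$$

*Suppose that every other such set $E$ near $E_0$ with the same perimeter satisfies $q(H(E))>q(H(E_0))$. Then, along any sequence with $\varepsilon\to0$ and $1/D\to\beta$, problem (1.1)–(1.2) eventually has solutions satisfying (1.3), with $C$ fixed and with $G$-invariant sets $E\to E_0$ of volume $V$.*

**Remark 1.3.** (a) The condition on $q$ is vacuous for a strict local minimizer, however degenerate.

(b) Taking $\Omega$ a ball, $G=O(N)$ and $E_0$ a concentric ball recovers [9, Theorem 1.1] for $N\ge2$.

(c) The choice $D=d/\varepsilon$ gives the classical wave-pinning scaling.

Section 2 solves the equation with the exact mass, up to finitely many forcing terms. Section 3 removes these terms and proves Theorem 1.2. Section 4 shows that in the plane only two kinds of families of minimizers escape that theorem. Section 5 treats both, and Section 6 proves Theorem 1.1.

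## 2. Construction of solutions along a family of interfaces

In Sections 2, 3 and 5, $(\varepsilon,D)$ runs through a sequence with $\varepsilon\to0$ and $1/D\to\beta$, and assertions are meant for small $\varepsilon$. All sets, functions and auxiliary choices are $G$-invariant. The scheme of this section adapts the infinite-dimensional reduction of [20, 6].

### 2.1. Preliminaries

As in [9], put $\delta=\varepsilon/D$ and look for $v=s-\delta u$ with $s$ constant. Let $g(u)=f(u,s-\delta u)$. Then (1.1)–(1.2) hold if $\varepsilon^2\Delta u+g(u)=0$ and

$$\partial_\nu u=0,\qquad \mathcal M:=s+\frac{1-\delta}{|\Omega|}\int_\Omega u-M=0.\tag{2.1}$$

For $(s,\delta)$ near $(v^*,0)$, the function $g$ is bistable near $[h_-,h_+]$, with outer zeros $u_\pm$. By [7] there are a unique speed $c$ and increasing front $Q$ with

$$Q''-cQ'+g(Q)=0,\qquad Q(\pm\infty)=u_\pm,\qquad\int_{\mathbb R}zQ'^2\,dz=0.\tag{2.2}$$

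They depend smoothly on $(s,\delta)$, and $Q$ converges exponentially at $\pm\infty$ with all its derivatives. A subscript $*$ denotes the value at $(v^*,0)$. The operator $L=-\partial_z^2-g_*'(Q_*)$ on $L^2(\mathbb R)$ has kernel $\mathbb RQ_*'$ and is positive definite on the orthogonal complement.

Let $\sigma=\int Q'^2$. Since $c\sigma=\int_{u_-}^{u_+}g$, at $(v^*,0)$ we have $c=0$ and $\partial_sc=J'(v^*)/\sigma_*\neq0$. We therefore use $(c,\delta)$ as the independent parameters. Set

$$\mathfrak m(c,\delta)=s+(1-\delta)\big(\theta u_++(1-\theta)u_-\big),\qquad c_1=\int_{\mathbb R}\big(Q_*-h_+\mathbf 1_{z>0}-h_-\mathbf 1_{z<0}\big)dz,$$

so that $\mathfrak m(0,0)=M$, and define

$$(\tau_1,\tau_2,\tau_3)=-\frac{\big(|\Omega|\,\mathfrak m_c(0,0),\ c_1,\ |\Omega|\,\mathfrak m_\delta(0,0)\big)}{h_+-h_-}.\tag{2.3}$$

By (A1) and (A2), $1+(h^\pm)'=(f_u-f_v)/f_u>0$. Hence $\tau_1\ne0$.

### 2.2. Statement of the reduction

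Let $\mathbb B\subset\mathbb R^m$ be a closed ball or box, or a point if $m=0$. Let $E_\xi$, $\xi\in\mathbb B$, be a smooth family of regular sets of volume $V$. Assume that each interface $\Gamma=\Gamma_\xi$ meets $\partial\Omega$ orthogonally and satisfies

$$H=\lambda^0+a^0\cdot p.$$

Here $\lambda^0\in\mathbb R$, $a^0\in\mathbb R^m$ and $p\in C^\infty(\overline\Omega;\mathbb R^m)$ depend smoothly on $\xi$.

Let $A$ be the second fundamental form of $\Gamma$, let $k=n\cdot\partial_n\nu$ on $\partial\Gamma$, and put

$$\mathcal J=\Delta_\Gamma+\mathfrak q,\qquad \mathfrak q=|A|^2+a^0\cdot\partial_np.$$

A normal velocity $\eta$ changes $a^0\cdot p-H$ at the rate $\mathcal J\eta$. The linearized orthogonality condition is $\partial_\nu\eta=k\eta$, which we call the Robin condition. The problem

$$\mathcal J\eta+\lambda^1+a^1\cdot p=r_1,\quad (\partial_\nu\eta-k\eta)|_{\partial\Gamma}=r_2,\quad\int_\Gamma\eta=r_3,\quad\int_\Gamma p\,\eta=0\tag{2.4}$$

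for $(\eta,\lambda^1,a^1)$ is Fredholm of index zero. We call the family *admissible* if its kernel is trivial for every $\xi$. In that case let $(\eta_\xi,\lambda^1_\xi,a^1_\xi)$ be the solution with $r_1=r_2=0$ and

$$r_3=\tau:=\tau_1\lambda^0+\tau_2|\Gamma|+\tau_3/D.$$

**Coordinates.** Extend $\Gamma$ smoothly across $\partial\Omega$, and let $t$ be the signed distance to the extension, positive in $E_\xi$. By orthogonality, there is a vector field near $\Gamma$ that is tangent to $\partial\Omega$, equals $\nabla t$ on $\Gamma$, and has inner product $1$ with $\nabla t$. Its flow identifies a neighborhood of $\Gamma$ in $\overline\Omega$ with $\{(t,y):|t|<t_0,\ y\in\Gamma\}$. We make these choices smoothly in $\xi$.

Let $\chi(t)$ be a cutoff supported in $|t|<t_0$ and equal to $1$ near $0$. Given $(\xi,\eta,\lambda^1,a^1)$, define

$$c=\varepsilon\lambda^0+\varepsilon^2\lambda^1,\qquad a=a^0+\varepsilon a^1,\qquad z=t/\varepsilon+\eta(y),$$

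$$U=\chi Q(z)+(1-\chi)u_\pm,\qquad Z=\chi Q'(z),\qquad\Pi\phi(y)=\frac1{\varepsilon\sigma}\int\phi Z\,dt,$$

where $u_+$ is used in $E_\xi$ and $u_-$ outside. We consider the forced equation

$$\mathcal E(u):=\varepsilon^2\Delta u+g(u)+\mathcal F=0,\qquad\mathcal F=\varepsilon\sum_{j=1}^ma_jp_jZ_j.\tag{2.5}$$

Normally $Z_j=Z$. If $a^0_j\equiv0$, we also allow $Z_j=\zeta(z)$, where $\zeta\in C_c^\infty(\mathbb R)$ is fixed and $\int\zeta Q_*'=\sigma_*$.

Fix $\alpha=1/10$. Let $|\phi|_j(x)$ denote the $C^{j,\alpha}$ norm of $\phi(x+\varepsilon\,\cdot)$ on the part of the unit ball where it is defined.

**Proposition 2.1.** *For an admissible family there are $\xi\in\mathbb B$ and $(\eta,\lambda^1,a^1,\phi)$ with the following properties.*

*(i) The function $u=U+\phi$ satisfies (2.5) and (2.1).*

*(ii) $a\cdot(\xi'-\xi)\ge0$ for every $\xi'\in\mathbb B$.*

*(iii) $\Pi\phi=0$ and $|\phi|_2\le C\varepsilon$. The difference $(\eta,\lambda^1,a^1)-(\eta_\xi,\lambda^1_\xi,a^1_\xi)$ is $o(1)$ in $C^1\times\mathbb R^{1+m}$, and it is $O(\varepsilon^{3/4})$ if $N=2$.*

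*The estimates remain uniform when $\mathbb B$ is shrunk.*

If $\xi$ is interior to $\mathbb B$, then (ii) gives $a=0$, and $(u,s-\delta u)$ satisfies (1.1)–(1.3) with $E=E_\xi$. The later sections therefore only have to exclude $\xi\in\partial\mathbb B$.

### 2.3. Error of the approximate solution

Let $R$ exceed all the values $\|\eta_\xi\|_{C^1}+|\lambda^1_\xi|+|a^1_\xi|$ by $1$. For the rest of this section assume

$$\|\eta\|_{C^1}+|\lambda^1|+|a^1|\le R,\qquad\|\eta\|_{C^{2,\alpha}}\le\varepsilon^{-1/8}.\tag{2.6}$$

**Lemma 2.2.** *We have*

$$|\mathcal E(U)|_0\le C\varepsilon^{15/8},\qquad\big|\Pi\mathcal E(U)-\varepsilon^2(\mathcal J\eta+\lambda^1+a^1\cdot p)\big|_0\le C\varepsilon^{23/8},$$

$$\big|\partial_\nu U-(kz+\partial_\nu\eta-k\eta)Z\big|_1\le C\varepsilon\quad\text{on }\partial\Omega.$$

*Proof.* Define a vector field $Y$ in the $y$ variables by $\nabla t\cdot\nabla F=tYF$ for $F=F(y)$. On $\Gamma$ we have $\Delta F-\Delta_\Gamma F=\nabla^2F(n,n)=YF$. Hence

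$$\Delta=\partial_t^2+(\Delta t)\partial_t+\Delta_\Gamma+Y(2t\partial_t+1)+t\mathcal D_2,\qquad\partial_\nu=(kt+O(t^2))\partial_t+\partial_\nu^\Gamma+t\mathcal D_1.\tag{2.7}$$

Here $\mathcal D_j$ is an operator of order $j$ in $y$ with smooth coefficients and no zeroth-order term, and $\partial_\nu^\Gamma$ is the conormal derivative on $\partial\Gamma$. The second formula gives the boundary estimate.

Next, $\Delta t+\lambda^0+a^0\cdot p=-\mathfrak q\,t+O(t^2)$ and $t=\varepsilon(z-\eta)$. The cutoff produces only exponentially small errors. Thus, if every $Z_j=Z$, equation (2.2) gives

$$\varepsilon^{-2}\mathcal E(U)=(\mathcal J\eta+\lambda^1+a^1\cdot p)Q'-\mathfrak q\,zQ'+|\nabla\eta|^2Q''+(Y\eta)\big[2(z-\eta)Q''+Q'\big]+O(\varepsilon^{7/8})$$

in the norm $|\cdot|_0$, with all coefficients evaluated at $t=0$. The second, third and fourth terms are orthogonal to $Q'$. Replacing $Z_j$ by $\zeta$ changes $\mathcal E(U)$ by $O(\varepsilon^2)$ and its projection by $O(\varepsilon^3)$. ∎

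### 2.4. The linearized operator

Let $d_0$ be smooth, positive in $\Omega$, and equal to the signed distance to $\partial\Omega$ near $\partial\Omega$. Put

$$\varpi=\varepsilon^{3/4}+e^{-\gamma d_0/\varepsilon},\qquad\mathcal L\phi=\varepsilon^2\Delta\phi+g'(U)\phi-Z\,\Pi\phi.$$

**Lemma 2.3.** *For a small fixed $\gamma>0$, the Neumann problem for $\mathcal L$ is uniquely solvable, and*

$$\sup\frac{|\phi|_2}{\varpi}\le C\Big(\sup\frac{|\mathcal L\phi|_0}{\varpi}+\sup_{\partial\Omega}|\varepsilon\partial_\nu\phi|_1\Big).$$

*Proof.* We first recall a Liouville property (cf. [6]): a bounded solution of $\Delta_y\phi=L\phi$ on $\mathbb R\times\mathbb R^{N-1}$ with $\int\phi Q_*'\,dz\equiv0$ vanishes. Indeed, $\phi$ decays exponentially in $z$ by comparison. The bounded function $I(y)=\int\phi^2dz$ then satisfies $\Delta I\ge c_0I$ with $c_0>0$, so $I=0$.

Consider the estimate with $\varpi$ replaced by $1$. By Schauder estimates it suffices to bound $\|\phi\|_\infty$. If this fails, there are solutions with $\|\phi\|_\infty=1$ whose data tend to zero. Rescale by $\varepsilon$ at a maximum point of $|\phi|$ and pass to a nonzero bounded limit, reflecting evenly if the limiting domain is a half-space.

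If the points escape from the layer, the limit solves $\Delta\phi=-g_*'(h_\pm)\phi$, which is impossible. Otherwise it solves

$$\Delta_y\phi-L\phi=Q_*'\psi,\qquad\psi=\sigma_*^{-1}\int\phi Q_*'\,dz.$$

Projection on $Q_*'$ gives $\Delta_y\psi=\psi$, so $\psi=0$. This contradicts the Liouville property. Solvability follows from the Fredholm alternative.

Finally, conjugation by $\varpi$ changes $(\mathcal L,\varepsilon\partial_\nu)$ by an operator of norm $O(\gamma)$. For the local terms, use $|\varepsilon^j\nabla^j\varpi|\le C\gamma\varpi$ for $1\le j\le3$. For $Z\Pi$, use $|\log\varpi(t,y)-\log\varpi(t',y)|\le C\gamma|z-z'|$ and the decay of $Q'$. ∎

### 2.5. Proof of Proposition 2.1

Identify the interfaces with one another by diffeomorphisms depending smoothly on $\xi$. Let $\mathcal X$ be the set of $(\xi,\eta,\lambda^1,a^1,\phi)$ satisfying $\xi\in\mathbb B$, (2.6), and $|\phi|_2\le R'\varepsilon\varpi$. It is convex, and it is compact when $\eta$ and $\phi$ carry the $C^2$ topology. We define a map on $\mathcal X$, writing $u=U+\phi$.

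Let $\hat\xi$ be the point of $\mathbb B$ nearest to $\xi-a$. Let $\hat\phi$ solve

$$\mathcal L\hat\phi=-\mathcal E(U)-\big[g(u)-g(U)-g'(U)\phi\big],\qquad\partial_\nu\hat\phi=-\partial_\nu U.$$

Let $(\hat\eta,\hat\lambda^1,\hat a^1)$ solve (2.4) with

$$\begin{aligned}r_1&=\mathcal J\eta+\lambda^1+a^1\cdot p+\Delta_\Gamma\Pi\phi-\varepsilon^{-2}\Pi\mathcal E(u),\\ r_2&=\partial_\nu\eta-k\eta+\partial_\nu\Pi\phi-\Pi\partial_\nu u,\\ r_3&=\int_\Gamma\eta-\frac{|\Omega|\,\mathcal M}{\varepsilon(h_+-h_-)}.\end{aligned}$$

*The map preserves $\mathcal X$.* The right side of the equation for $\hat\phi$ is $o(\varepsilon\varpi)$, and $|\varepsilon\partial_\nu U|_1\le C\varepsilon$. By Lemma 2.3, $|\hat\phi|_2\le R'\varepsilon\varpi$ for an $R'$ depending only on $R$ and the family.

Use (2.7) and integrate by parts twice in $t$. Since $Q'''+g'(Q)Q'=cQ''$, we obtain

$$\big|\Pi(\varepsilon^2\Delta\phi+g'(U)\phi)-\varepsilon^2\Delta_\Gamma\Pi\phi\big|_0\le C\varepsilon^2\varpi,\qquad|\partial_\nu\Pi\phi-\Pi\partial_\nu\phi|_1\le C\varepsilon.$$

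Indeed, each term left in the first expression is a scaled derivative of $\phi$ of order at most two, multiplied by a factor of size $\varepsilon$, $t$ or $\varepsilon^2\Delta_\Gamma\eta$, and integrated against an exponentially decaying function of $z$. The nonlinear remainder is $O(\varepsilon^2\varpi^2)$. Lemma 2.2 and $\int zQ'^2=0$ now give

$$|r_1|_0\le C\varpi,\qquad|r_2|_1\le C\varepsilon.$$

Moreover,

$$\int_\Omega u=u_+V+u_-(|\Omega|-V)+\varepsilon\Big[(h_+-h_-)\int_\Gamma\eta+c_1|\Gamma|\Big]+O(\varepsilon^{7/4}).$$

Expanding $\mathfrak m$ and using (2.3), we get $r_3=\tau+O(\varepsilon^{3/4})$.

In unscaled norms, $\|r_1\|_{C^\alpha}+\|r_2\|_{C^{1,\alpha}}\le C\varepsilon^{-1/10}$. Hence $\|\hat\eta\|_{C^{2,\alpha}}\le\varepsilon^{-1/8}$. Also $\|r_1\|_{L^N}\to0$, and interpolation between $\|r_2\|_\infty\le C\varepsilon$ and $\|r_2\|_{C^1}\le C$ gives $\|r_2\|_{W^{1-1/N,N}}\to0$. By the $W^{2,N}$ estimate for (2.4),

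$$(\hat\eta,\hat\lambda^1,\hat a^1)-(\eta_\xi,\lambda^1_\xi,a^1_\xi)\to0\quad\text{in }C^1\times\mathbb R^{1+m}.$$

If $N=2$, then (2.4) is an ordinary differential equation, and this difference is bounded by $C(\|r_1\|_{L^1}+|r_2|+|r_3-\tau|)=O(\varepsilon^{3/4})$. Thus (2.6) is preserved.

*A fixed point solves the problem.* The map is continuous, by compactness of $\mathcal X$ and uniqueness for the two linear problems. Schauder's theorem gives a fixed point. At that point (ii) and (2.1) hold, and $\mathcal E(u)=Z\Pi\phi$. The definitions of $r_1$ and $r_2$ reduce to

$$\varepsilon^2\Delta_\Gamma\Pi\phi=(\Pi Z)\,\Pi\phi,\qquad\partial_\nu\Pi\phi=0.$$

Since $\Pi Z>0$, we conclude that $\Pi\phi=0$, and hence $\mathcal E(u)=0$. ∎

## 3. Solutions near a degenerate minimizer

### 3.1. A finite-dimensional lemma

We use two facts from subanalytic geometry. The first is curve selection: a point in the closure of a subanalytic set is the endpoint of an analytic arc that otherwise lies in the set.

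The second is the existence of Thom stratifications, due to Hironaka; see [13] for a stronger form. The zero set of a real-analytic function $\Psi$ is locally a finite union of subanalytic manifolds, called strata, with the following property. If points $\xi_j$ with $\Psi(\xi_j)\neq0$ converge to a point $\xi$ of a stratum $\mathcal S$, then every limit of $\nabla\Psi(\xi_j)/|\nabla\Psi(\xi_j)|$ is normal to $\mathcal S$ at $\xi$.

**Lemma 3.1.** *Let $\Psi\ge0$ and $F$ be analytic near $0\in\mathbb R^m$, with $\Psi(0)=0$. Suppose $F>F(0)$ on $\{\Psi=0\}\setminus\{0\}$. Then for each small $r>0$ there is no sequence with $|\xi_j|=r$, $\varepsilon_j\to0^+$, $\varrho_j\ge0$ and*

$$\nabla\Psi(\xi_j)+\varepsilon_j\big[\nabla F(\xi_j)+O(\Psi(\xi_j))+o(1)\big]+\varrho_j\xi_j=0.\tag{3.1}$$

*Proof.* Near $0$, the relation $\nabla\Psi(\xi)=-\varrho\xi$ with $\varrho\ge0$ forces $\Psi(\xi)=0$. Otherwise curve selection gives an arc from $0$ along which $\Psi$ is positive and nonincreasing. This is Milnor's argument [17, §3].

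Also, for $\xi\ne0$ near $0$ in a stratum $\mathcal S$, no vector $\vartheta\nabla F(\xi)+(1-\vartheta)\xi$ with $\vartheta\in[0,1]$ is normal to $\mathcal S$. Otherwise such points would contain an analytic arc in $\mathcal S$ issuing from $0$. But both $F$ and $|\xi|^2$ have positive derivative along an initial part of that arc.

Suppose that (3.1) holds, and pass to a subsequence with $\xi_j\to\xi$. The first observation gives $\Psi(\xi)=0$. After division by $\varepsilon_j+\varrho_j$, a further subsequence satisfies

$$-\frac{\nabla\Psi(\xi_j)}{\varepsilon_j+\varrho_j}\longrightarrow\vartheta\nabla F(\xi)+(1-\vartheta)\xi.$$

This limit is normal to the stratum through $\xi$, contradicting the second observation. ∎

### 3.2. Proof of Theorem 1.2

The interface $\Gamma_0$ has constant mean curvature and meets $\partial\Omega$ orthogonally. Its second variation

$$\mathcal Q(\eta)=\int_{\Gamma_0}\big(|\nabla\eta|^2-|A|^2\eta^2\big)-\int_{\partial\Gamma_0}k\eta^2$$

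is nonnegative on invariant functions of mean zero. Let $\mathcal N$ be its null space in that class and $m=\dim\mathcal N$. By density and averaging over $G$, there are invariant polynomials $p=(p_1,\dots,p_m)$ such that $\eta\mapsto\int_{\Gamma_0}p\eta$ maps $\mathcal N$ bijectively onto $\mathbb R^m$.

Problem (2.4) at $\Gamma_0$, with $a^0=0$, has trivial kernel. Indeed, testing the homogeneous equation with $\eta$ gives $\eta\in\mathcal N$, hence $\eta=0$. Testing with $\mathcal N$ then gives $a^1=0$, and so $\lambda^1=0$.

Parametrize nearby interfaces by small functions $h\in C^{2,\alpha}(\Gamma_0)$ through

$$y\longmapsto x-\chi_0(y)\big(d_0(x)-d_0(y)\big)\nabla d_0(x),\qquad x=y+h(y)n(y),$$

where $\chi_0$ is a cutoff equal to $1$ near $\partial\Gamma_0$ and supported close to it. This keeps the boundary of the interface on $\partial\Omega$. Since $d_0$ is analytic near $\partial\Omega$, the mean curvature, contact angle, area, volume and $\int_Ep$ depend analytically on $h$. The analytic implicit function theorem gives sets $E_\xi$, orthogonal to $\partial\Omega$, with

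$$H=\lambda^0(\xi)+a^0(\xi)\cdot p,\qquad|E_\xi|=V,\qquad\int_{E_\xi}p=\int_{E_0}p+\xi.$$

This family is smooth by elliptic regularity and admissible for small $\xi$. The functions $\lambda^0$ and $\Psi(\xi)=|\Gamma_\xi|-|\Gamma_0|\ge0$ are analytic.

The normal velocity $\varphi_j$ of $\partial_{\xi_j}$ satisfies the Robin condition and

$$\mathcal J\varphi_j+\partial_j\lambda^0+\partial_ja^0\cdot p=0,\qquad\int\varphi_j=0,\qquad\int p_i\varphi_j=\delta_{ij}.$$

The first variation of area gives $a^0=\nabla\Psi$. Green's identity for $\varphi_j$ and $\eta_\xi$ gives $a^1_\xi=\tau\nabla\lambda^0$. Put $F=q\circ\lambda^0$. Since $\tau=q'(\lambda^0)+\tau_2\Psi+o(1)$, the solution in Proposition 2.1 satisfies

$$a=\nabla\Psi(\xi)+\varepsilon\big[\nabla F(\xi)+O(\Psi(\xi))+o(1)\big].\tag{3.2}$$

On $\{\Psi=0\}$ we have $a^0=0$ and $H=\lambda^0$, so the hypothesis of Lemma 3.1 holds. Take $\mathbb B=\{|\xi|\le r\}$. If $|\xi|=r$, then Proposition 2.1(ii) says that $a=-\varrho\xi$ with $\varrho\ge0$, which the lemma excludes for small $\varepsilon$. Hence $a=0$. Letting $r\to0$ sufficiently slowly completes the proof. ∎

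## 4. Structure of the set of minimizers

### 4.1. Regularity and compactness

We recall the regularity theory for sets satisfying

$$\operatorname{Per}(E)\le\operatorname{Per}(\tilde E)+\Lambda|E\triangle\tilde E|\qquad\text{for all }\tilde E\subset\Omega,\tag{4.1}$$

where $\operatorname{Per}$ is the relative perimeter; see [15, Part III] and [8, 5]. The interface is a $C^{1,\alpha}$ hypersurface, orthogonal to $\partial\Omega$, outside a closed singular set of dimension at most $N-8$. Blow-ups at singular points are nonflat minimizing cones, after even reflection at boundary points. For fixed $\Lambda$, convergence in $L^1$ to a set without singular points implies $C^{1,\alpha}$ convergence of the interfaces.

**Lemma 4.1.** *In each case of Theorem 1.1, $\mathcal K$ is a nonempty collection of regular sets, compact in the $C^\infty$ topology. In case (b), their interfaces avoid the points where the axis meets $\partial\Omega$.*

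*Proof.* The direct method gives existence and $L^1$ compactness. For $E\in\mathcal K$, choose an invariant vector field, compactly supported in $\Omega$, whose divergence has nonzero integral over $E$. Its flow restores the volume of any invariant set $\tilde E$ near $E$ and multiplies the perimeter by $1+O(||\tilde E|-V|)$. This gives (4.1) for invariant $\tilde E$, with $\Lambda$ uniform by compactness. For general $\tilde E$, apply this to the superlevel sets of the $G$-average of $\mathbf 1_{\tilde E}$ and use the coarea formula.

If $N\le7$ there are no singular points. In case (b), orbits off the axis have dimension $N-2$, so singular points lie on the axis. The boundary of a blow-up there consists of circular cones of zero mean curvature, and is therefore the hyperplane perpendicular to the axis. Thus there are no singular points in this case either. At an axis point the normal $n$ is parallel to the axis, so by orthogonality that point is not on $\partial\Omega$.

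The mean curvature is constant and bounded by $\Lambda$. Schauder estimates now give smoothness and smooth compactness. ∎

### 4.2. Minimizers with the same mean curvature

Let $\mathcal K_H$ consist of the members of $\mathcal K$ with mean curvature $H$. A *ring* is an embedded tubular neighborhood, of constant width, of a closed planar curve. Its normal segments are called *chords*.

**Proposition 4.2.** *In case (b), every $\mathcal K_H$ is finite. In case (a), if $E_0$ is not isolated in $\mathcal K_H$, then one of the following holds.*

*(R) $\Omega$ is a ring and the interface of $E_0$ consists of two chords.*

*(C) A component $\Sigma$ of $\partial\Omega$ is a circle, and an arc $\Gamma_1$ of the interface has both ends on $\Sigma$. Rotating $\Gamma_1$ through any angle about the center of $\Sigma$, while fixing the rest $\Gamma'$ of the interface, gives a member of $\mathcal K_H$. The form $\mathcal Q$ is positive definite on $H^1(\Gamma')$.*

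*Near $E_0$, the members of $\mathcal K_H$ are exactly those obtained by sliding the two chords or by rotating $\Gamma_1$, respectively.*

*Proof.* **Step 1: local structure.** Every component of a minimizing interface meets $\partial\Omega$. Otherwise we could translate it, along the axis in case (b), until it first touches $\partial\Omega$ or another component. This preserves volume and area, and contradicts Lemma 4.1.

Thus each component $\Gamma_i$ is described by an arc, in the plane or in a meridian half-plane. We embed it in an analytic one-parameter family with mean curvature $H$. If both ends lie on $\partial\Omega$, we move one end along $\partial\Omega$ and solve the curvature equation with orthogonal initial direction. If one end lies on the axis, then $\Gamma_i$ is part of a sphere or hyperplane, which we translate along the axis. In both cases the remaining contact angle is analytic in the parameter.

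Call $\Gamma_i$ *mobile* if that angle is identically $\pi/2$. By analyticity, nearby members of $\mathcal K_H$ differ only in their mobile components. Moving such a component changes volume and area by analytic functions $V_i$ and $\ell_i$ of its parameter, with $\ell_i'=HV_i'$. Hence $\mathcal K_H$ is given locally by the single equation $\sum V_i=0$.

The normal velocity $\varphi_i$ of a mobile component is a nontrivial Jacobi field satisfying the Robin condition. By uniqueness for ordinary differential equations, it does not vanish at an end on $\partial\Omega$.

At a nonisolated point of $\mathcal K_H$ there are two possibilities.

- Exactly one component is mobile. Then its volume function vanishes identically, by analyticity.
- At least two are mobile. Then each $\varphi_i$ has a strict sign, so $V_i'\ne0$. Otherwise the lowest eigenvalue of $\mathcal Q$ would be negative on one component and nonpositive on another. A mean-zero combination of the two first eigenfunctions would make $\mathcal Q$ negative.

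In either case $\mathcal K_H$ is locally a manifold of positive dimension, along which each mobile component can move in both directions. The connected component $\mathcal C$ of a nonisolated point is therefore a closed manifold, and the number of mobile components is constant on it.

The ends on $\partial\Omega$ of the mobile arcs of members of $\mathcal C$ form a nonempty open and closed subset of $\partial\Omega$, or of its meridian in case (b). In case (b) this subset avoids the axis, which is impossible. So $\mathcal K_H$ is discrete, and hence finite. From now on $N=2$.

**Step 2: several mobile arcs.** Maximize the length of a mobile arc over $\mathcal C$. Since $\ell_i'=HV_i'$ and $V_i'\ne0$, we get $H=0$. By Step 1, the inner normal segments from some boundary component $\Sigma$ are all mobile, and they have a common length $2b$.

The map $(x,t)\mapsto x-t\nu(x)$ from $\Sigma\times[0,2b]$ to $\overline\Omega$ is a local diffeomorphism, because $\varphi_i$ has no zeros. It preserves boundary and interior, so it is a covering. Hence $\Omega$ has Euler characteristic zero and two boundary components. Then $\Sigma\times\{2b\}$ covers the other component, so the covering has one sheet and $\Omega$ is a ring. Two chords can enclose any prescribed area, so a minimizer has no further arcs. This is (R).

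**Step 3: one mobile arc.** The length and curvature of $\Gamma_1$ stay constant, so it moves rigidly. Its velocity is a Killing field with zero flux through $\Gamma_1$ that is normal to $\Gamma_1$ at both ends.

The zero-flux Killing fields form a two-dimensional space, consisting of rotations about points of the symmetry axis of $\Gamma_1$ and translations perpendicular to that axis. On this space the two endpoint conditions coincide and are nontrivial. Thus, in a frame attached to the arc, the velocity is unique up to a factor, and the motion follows a one-parameter group.

A compact analytic curve contains no segment, so this group consists of rotations. The boundary then contains a circular arc, and by analyticity the whole circle $\Sigma$. Since $\mathcal C$ is a closed curve, all rotation angles occur. Finally, $\int\varphi_1=0$, so the lowest eigenvalue of $\mathcal Q$ on $\Gamma_1$ is negative. As in Step 1, it must then be positive on every other component. This is (C). ∎

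## 5. Analysis of the two exceptional families

Let $N=2$. Along the families (R) and (C), both $\nabla\Psi$ and $\nabla F$ in (3.2) vanish. We find the sign of the forcing from a conservation law instead.

### 5.1. A flux identity and tail estimates

Let $X$ be a Killing field, and put

$$W(u)=-\int_{u_-}^ug,\qquad e=\tfrac12\varepsilon^2|\nabla u|^2+W(u),\qquad\mathbf j=eX-\varepsilon^2(X\cdot\nabla u)\nabla u.$$

A solution of (2.5) satisfies

$$\operatorname{div}\mathbf j=\mathcal F\,X\cdot\nabla u\ \text{ in }\Omega,\qquad\mathbf j\cdot\nu=e\,X\cdot\nu\ \text{ on }\partial\Omega.\tag{5.1}$$

In this section distances are measured along paths in $\overline\Omega$.

**Lemma 5.1.** *Let $u$ be given by Proposition 2.1, and suppose that every nonzero term of $\mathcal F$ has the profile $\zeta$. Put $w=u-u_-$, $\mu=(-g_*'(h_-))^{1/2}$ and $d=\operatorname{dist}(\cdot,E_\xi)$. Then $w>0$, $\varepsilon|\nabla w|\le Cw$, and for each small $\vartheta>0$,*

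$$e^{-(\mu d+o(1))/\varepsilon}\le w\le C_\vartheta\,\varepsilon^{-1}e^{-(\mu-\vartheta)d/\varepsilon}\quad\text{uniformly on }\overline\Omega.$$

*The corresponding statement holds for $u_+-u$.*

*Proof.* We have $w\ge-C\varepsilon$. Where $w$ is small, $\mathcal F=0$ and $\varepsilon^2\Delta w=Pw$ with $P=\mu^2+O(|w|+\varepsilon)$. The maximum principle and Hopf's lemma give $w>0$. The same equation then holds throughout $\Omega$ with $P$ bounded. Harnack's inequality and gradient estimates at scale $\varepsilon$ give $\varepsilon|\nabla w|\le Cw$.

For the upper bound we use Agmon's method [1]. Testing with $e^{2\psi/\varepsilon}w$ gives

$$\int_\Omega(P-|\nabla\psi|^2)\,e^{2\psi/\varepsilon}w^2\le0.$$

Take $\psi=(\mu-\vartheta)(d-K_0\varepsilon)_+$ with $K_0$ large. Then $\int e^{2\psi/\varepsilon}w^2\le C_\vartheta$, and the gradient bound turns this into the pointwise estimate.

For the lower bound, the functions $\psi=-\varepsilon\log w$ are uniformly Lipschitz and satisfy $|\nabla\psi|^2=P+\varepsilon\Delta\psi$. Any uniform limit vanishes on the limit of $E_\xi$. By weak lower semicontinuity, its gradient is at most $\mu$ elsewhere. Hence $\psi\le\mu d+o(1)$. ∎

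### 5.2. Rings of constant width

**Proposition 5.2.** *In case (R), suppose that $\Omega$ is not a circular annulus. Then (1.1)–(1.3) has a solution with $E\in\mathcal K$.*

*Proof.* **Step 1: the family.** Let $2b$ be the width, $l$ the arclength on the midline, and $\kappa(l)$ its curvature, which is analytic and nonconstant. The two boundary curves, or walls, have line elements $(1\pm b\kappa)\,dl$ and curvatures $k_\pm=\pm\kappa/(1\pm b\kappa)$. Put

$$S=k_++k_-=\frac{-2b\kappa^2}{1-b^2\kappa^2},\qquad S_2=k_+^2+k_-^2=S^2-\frac Sb,\qquad S_3=\sum_\pm\frac{k_\pm'}{1\pm b\kappa}.$$

Let $\ell=V/(2b)$ and $E_\xi=\{\xi<l<\xi+\ell\}\in\mathcal K$, for $\xi$ in an interval $[\xi_-,\xi_+]$ chosen below. Take $\lambda^0=a^0=0$ and the profile $\zeta$. Let $p=1$ near the first chord and $p=0$ near the second.

On each chord, the kernel of $\mathcal J$ with the Robin condition is spanned by the sliding velocity $\varphi>0$, and $\int\varphi=2b$. Testing (2.4) with $\varphi$ on each chord shows that the family is admissible. It also shows that $\eta_\xi=0$ on the first chord and $\eta_\xi=\tau\varphi/(2b)$ on the second. Apply Proposition 2.1, and set

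$$l_1=\xi,\qquad l_2=\xi+\ell+\varepsilon\tau/(2b).$$

**Step 2: the sign of $a$.** Let $X_i$ be the Killing field that equals the sliding velocity on the chord at $l_i$, directed into the upper phase. It is a rotation about the common center of curvature of the walls, or a translation if $\kappa(l_i)=0$. On each wall let $\varsigma$ be the arclength from that chord, in the same direction.

Apply (5.1) on $\{|l-l_i|<r_0\}$, with $r_0$ small and fixed. Use Lemma 5.1 on the two ends, together with $W(u_+)=-c\sigma$ and $\operatorname{div}X_i=0$. Up to exponentially small errors,

$$T_i:=\int_{\text{walls}}\big(e+c\sigma\mathbf 1_{\varsigma>0}\big)X_i\cdot\nu\,d\varsigma=2bc\sigma+\int\mathcal F\,X_i\cdot\nabla u.$$

The last integral is zero for $i=2$. Therefore

$$T_1-T_2=\varepsilon a\,\big(2b\sigma_*+o(1)\big)+o(\varepsilon^4).\tag{5.2}$$

**Step 3: expansion of $T_i$.** Along a wall with unit tangent $\mathbf t$, we have $(X_i\cdot\nu)_\varsigma=\text{const}+k\,X_i\cdot\mathbf t$ and $(X_i\cdot\mathbf t)_\varsigma=-k\,X_i\cdot\nu$. Both $X_i\cdot\nu$ and its derivative vanish at $\varsigma=0$. Hence

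$$X_i\cdot\nu=(1\pm b\kappa)\big(\tfrac12k_\varsigma\varsigma^2+\tfrac16k_{\varsigma\varsigma}\varsigma^3\big)+O(\varsigma^4),\tag{5.3}$$

with the coefficients evaluated at $l_i$.

By Lemma 5.1 we may restrict the integral to $|\varsigma|\le K_0\varepsilon|\log\varepsilon|$. There Proposition 2.1(iii) gives

$$z=\varsigma/\varepsilon+z_0+O(\varepsilon^2|\log\varepsilon|^3),\qquad z_0=O(\varepsilon^{3/4}),$$

with $z_0$ constant on each wall. Since $\int zQ'^2=0$, the shift $z_0$ changes the second moment of $Q'^2$ only by $O(\varepsilon^{3/2})$. Since $c=O(\varepsilon^2)$ and $\partial_\nu u=0$, on this part of the wall

$$e+c\sigma\mathbf 1_{\varsigma>0}=Q'^2+\partial_z(Q'\phi)+O(\varepsilon^2|\log\varepsilon|^2).\tag{5.4}$$

Rescale $\phi/\varepsilon$ at an end of the chord, with $z'=d_0/\varepsilon$. By Lemma 2.2 and Proposition 2.1(iii), any limit is a bounded solution of $\partial_{z'}^2\Phi=L\Phi$ in $z'>0$. It is orthogonal to $Q_*'$ and satisfies $\partial_{z'}\Phi=kzQ_*'$ at $z'=0$. By the Liouville property in the proof of Lemma 2.3,

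$$\Phi=-kL^{-1/2}e^{-z'L^{1/2}}(zQ_*').$$

Integration by parts gives

$$\int z^2\,\partial_z(Q_*'\Phi)\big|_{z'=0}\,dz=kc_3,\qquad c_3:=2\big\langle zQ_*',L^{-1/2}(zQ_*')\big\rangle>0.$$

Let $c_2=\int z^2Q'^2$, which has a positive limit, and $c_4=\int z^3Q_*'^2$. Multiply (5.3) by (5.4) and integrate, using dominated convergence for the term containing $\phi$. Since $\varsigma$ increases with $l$ for $i=1$ and decreases for $i=2$,

$$T_i=(-1)^{i-1}\Big[\frac{c_2}2\varepsilon^3S'+\frac{c_3}4\varepsilon^4S_2'\Big](l_i)+\frac{c_4}6\varepsilon^4S_3'(l_i)+o(\varepsilon^4).$$

Consequently

$$T_1-T_2=\tfrac12c_2\varepsilon^3F_0'(\xi)+\varepsilon^4F_1'(\xi)+o(\varepsilon^4),\tag{5.5}$$

where, with $c_5=\lim c_2\tau/(4b)$,

$$\begin{aligned}F_0(\xi)&=S(\xi)+S(\xi+\ell),\\ F_1(\xi)&=\tfrac{c_3}4\big[S_2(\xi)+S_2(\xi+\ell)\big]+\tfrac{c_4}6\big[S_3(\xi)-S_3(\xi+\ell)\big]+c_5S'(\xi+\ell).\end{aligned}$$

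**Step 4: $F_0$ and $F_1$ are not both constant.** Suppose $F_0$ is constant. Then $S$, and hence $\kappa^2$, has period $2\ell$. By analyticity $\kappa(\cdot+2\ell)=\pm\kappa$. Since $S_3$ is unchanged by $\kappa\mapsto-\kappa$, it also has period $2\ell$. It follows that

$$F_1(\xi)+F_1(\xi+\ell)=\tfrac{c_3}2\big[S(\xi)^2+(F_0-S(\xi))^2-F_0/b\big].$$

This is nonconstant, because $S$ is nonconstant and $c_3>0$.

The first nonconstant one of $F_0,F_1$ is periodic, so we can choose $\xi_-<\xi_+$ where its derivative is negative and positive, respectively. By (5.2) and (5.5), $\xi=\xi_-$ would imply $a<0$, and $\xi=\xi_+$ would imply $a>0$. Both contradict Proposition 2.1(ii). Hence $\xi$ is interior and $a=0$. ∎

### 5.3. Arcs on a circular boundary

Here the position of the arc is decided by exponentially small interactions with the rest of the boundary and of the interface. A similar mechanism governs Cahn–Hilliard bubbles [2].

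**Proposition 5.3.** *In case (C), suppose that $E_0$ minimizes $q\circ H$ on $\mathcal K$ and that $\Omega$ is neither a disc nor a circular annulus. Then (1.1)–(1.3) has solutions for which $E$ approaches $\mathcal K$.*

*Proof.* Let $O$ be the center of $\Sigma$, and let $X$ generate the rotations about $O$. The arc $\Gamma_1$ is not a diameter, since rotated diameters fill a disc. So it lies on a circle orthogonal to $\Sigma$, and together with $\Sigma$ it bounds a closed cap $K$ inside that circle.

The rotated arcs, and also the rotated caps, fill a closed annulus $\mathcal A$. It is bounded by $\Sigma$ and by the circle $\Sigma'$ traced by the midpoint of $\Gamma_1$, and it is disjoint from $\Gamma'$ and from $\partial\Omega\setminus\Sigma$. We assume that $K$ belongs to the upper phase, and let $E'$ be the rest of that phase. In the other case, use $u_+-u$ and normalize $W(u_+)=0$.

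**Step 1: the family.** Suppose first that $\Gamma'\ne\emptyset$. Since $\mathcal Q$ is positive definite on $\Gamma'$, the implicit function theorem continues $\Gamma'$ analytically as a union of orthogonal arcs with common curvature $\lambda^0$ near $H$. The enclosed area has positive derivative with respect to $\lambda^0$.

Define $E_\xi$, for $\xi\in[\xi_-,\xi_+]\times[-r,r]$, as follows. Rotate $K$ by $\xi_1$, replace it by the orthogonal cap with the same axis and area $|K|+\xi_2$, and decrease $|E'|$ by $\xi_2$ along the continuation. Let $p_1,p_2$ be supported near $\Gamma_1$, with $p_1=X\cdot n$ on $\Gamma_1$ and $p_2=1$ near $\Gamma_1$. Then $a^0=(0,\Psi'(\xi_2))$, where $\Psi\ge0$ is the excess length. Take $Z_1=\zeta$ and $Z_2=Z$.

This family is admissible. A homogeneous solution of (2.4) has mean zero on $\Gamma_1$ and on $\Gamma'$ separately. On $\Gamma'$, positivity gives $\eta=0$ and $\lambda^1=0$. On $\Gamma_1$, testing with $X\cdot n$ gives $a_1^1=0$. The velocity produced by enlarging the cap has one sign, and $\mathcal J$ maps it to a constant. Testing with it gives $\lambda^1+a^1_2=0$. Thus $\eta$ is a multiple of $X\cdot n$, and $\int p_1\eta=0$ forces $\eta=0$.

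In the same way $\eta_\xi=0$ on $\Gamma_1$ and $a^1_{\xi,2}=-\lambda^1_\xi=\tau\,d\lambda^0/d\xi_2$. So $a_2$ has the form (3.2) in the single variable $\xi_2$. The hypothesis of Lemma 3.1 holds, because $E_0$ minimizes $q\circ H$, the polynomial $q$ is nonconstant, and $\lambda^0$ is strictly monotone. Hence $|\xi_2|<r$ and $a_2=0$. We let $r\to0$ slowly, so that $\xi_2\to0$.

If $\Gamma'=\emptyset$, we omit $\xi_2$ and $p_2$; the same tests on $\Gamma_1$ give admissibility. In both cases Lemma 5.1 applies, and it remains to choose $\xi_\pm$ so that $\xi_1=\xi_\pm$ is impossible.

**Step 2: the nearest obstacle.** For the rotated cap, define the positive periodic Lipschitz function

$$\rho(\xi_1)=\min\big\{\operatorname{dist}(K,\partial\Omega\setminus\Sigma),\ \tfrac12\operatorname{dist}(K,E')\big\},$$

where the distance to the empty set is infinite. A *link* of kind 1 is a path of length $\rho$ from $K$ to $\partial\Omega\setminus\Sigma$. A link of kind 2 is a path of length $2\rho$ from $K$ to $\Gamma'$. The point of a link at arclength $\rho$ is its *contact point*.

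At a minimum of $\rho$, a link meets $\mathcal A$ only at its starting point, since otherwise another rotation would give a smaller value. It therefore starts at the midpoint of $\Gamma_1$ and is radial up to its contact point.

We claim that $\rho$ is not constant. If it were, a link would start radially from every point of $\Sigma'$. A shortest path is straight until it meets $\partial\Omega$, and before its endpoint it can do so only tangentially. By analyticity, only finitely many lines through $O$ are tangent to $\partial\Omega$. Thus the links are radial segments for all but finitely many starting points.

If infinitely many of these segments have kind 1, their ends lie on a circle about $O$. Its radius is positive, because $\partial\Omega\setminus\Sigma$ contains points other than $O$. By analyticity this circle is a boundary component, and $\Omega$ is a circular annulus. Otherwise all but finitely many have kind 2. Then either $\Gamma'$ contains a whole circle, or the segments end at $O$ and $\Omega$ is a disc. Each alternative is excluded, which proves the claim.

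We can therefore choose points of differentiability $\xi_-<\xi_+$, arbitrarily close to the set of minima of $\rho$, with

$$\rho'(\xi_-)<0<\rho'(\xi_+).$$

By compactness, each link at $\xi_\pm$ runs up to its contact point along a segment normal to $\Gamma_1$ near its midpoint. Let $\mathbf e$ be its direction. The quantity $X\cdot\mathbf e$ is constant along this line. Under rotation, the distance from the cap to an interior point of the segment has derivative $-X\cdot\mathbf e$. This gives a smooth upper bound for $\rho$ that touches it at $\xi_\pm$. Hence

$$X\cdot\mathbf e=-i\,\rho'\qquad\text{for a link of kind }i.\tag{5.6}$$

Evaluated at the center of the circle containing $\Gamma_1$, this relation determines $\mathbf e$. So there is at most one contact point of each kind, and the two are distinct because $\rho'\ne0$. In particular, a contact point of kind 2 is interior to $\Omega$. At a contact point of kind 1 we have $\nu=\mathbf e$.

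Suppose now that $\xi_1$ equals one of $\xi_\pm$ along a subsequence. Let $d_1,d_2$ be the distances to the limiting cap and to $E'$, and let $d=\min(d_1,d_2)$. Lemma 5.1 gives

$$w=e^{-(\mu d+o(1))/\varepsilon},\qquad|\mathbf j|\le Cw^2.\tag{5.7}$$

**Step 3: the solution near a contact point $x_*$ of kind 2.** Fix a small $r_0<\rho/6$. For $x$ near $x_*$, let $\pi_x$ be the probability measure on unit vectors $\omega$ with density proportional to $w(x+r_0\omega)$. We claim that

$$\frac{\varepsilon\nabla w}{w}(x)=\mu\int\omega\,d\pi_x+o(1),\qquad\frac{\varepsilon^2\nabla^2w}{w}(x)=\mu^2\int\omega\otimes\omega\,d\pi_x+o(1).\tag{5.8}$$

In the disc $B_{r_0}(x)$, replace $w$ by the solution of $\varepsilon^2\Delta\tilde w=\tilde\mu^2\tilde w$ with the same boundary values, where $\tilde\mu^2=-g'(u_-)$. The error in the scaled $C^2$ norm at $x$ is $O(\sup_{B_{r_0}(x)} w^2)$, which is $o(w(x))$ by (5.7). Let $w_j$ be the Fourier coefficients of the boundary values and $I_j$ the modified Bessel functions. Then

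$$\tilde w(x+y)=\sum_jw_j\frac{I_j(\tilde\mu|y|/\varepsilon)}{I_j(\tilde\mu r_0/\varepsilon)}e^{\mathrm ij\arg y},\qquad\int e^{\tilde\mu\,\omega\cdot y/\varepsilon}d\pi_x=\sum_j\frac{w_j}{w_0}I_j(\tilde\mu|y|/\varepsilon)\,e^{\mathrm ij\arg y}.$$

Only $|j|\le2$ affects the derivatives of order at most two at $y=0$. Since $|w_j|\le w_0$ and $I_j/I_0\to1$ at infinity, (5.8) follows.

The function $\omega\mapsto d(x_*+r_0\omega)$ attains its minimum $\rho-r_0$ only at $\pm\mathbf e$, because a shortest path has no corner inside $\Omega$. By (5.7), $\pi_x$ concentrates near $\pm\mathbf e$ when $x$ is close to $x_*$.

Take coordinates centered at $x_*$, with $x_1$ in the direction $\mathbf e$. Given a small $\iota>0$, (5.8) shows that on a sufficiently small fixed rectangle $\mathcal R=\{|x_1|<4r',\ |x_2|<r'\}$,

$$\varepsilon^2\partial_1^2w\ge\tfrac12\mu^2w,\qquad\varepsilon|\partial_2w|+\varepsilon^2|\partial_1\partial_2w|\le\iota w.$$

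We have $d\le\rho-3r'$ on $x_1=\pm4r'$ and $d\ge\rho-r'$ on $x_1=0$. Thus $w$ has a unique interior minimum on each line $x_2=\text{const}$. These minima form a graph $\Upsilon$ of slope $O(\iota)$, on which $\varepsilon|\nabla w|\le\iota w$. The flux density of $\mathbf j$ through $\Upsilon$, toward increasing $x_1$, is therefore

$$\big(\tfrac12\mu^2X\cdot\mathbf e+O(\iota)\big)w^2.\tag{5.9}$$

**Step 4: the sign of $a_1$.** Let $\mathcal U=\{d_1<\rho+\vartheta\}$, with $\vartheta>0$ small and such that $\mathcal U$ has finite perimeter. If a contact point of kind 2 exists, replace $\mathcal U\cap\mathcal R$ by the part of $\mathcal R$ lying before $\Upsilon$. We compute the flux of $\mathbf j$ out of $\mathcal U$. There is none through $\Sigma$, where $X\cdot\nu=0$.

For small $\vartheta$, the set $\overline{\mathcal U}$ meets $\partial\Omega\setminus\Sigma$ only near a contact point of kind 1, where the density is $e\,X\cdot\nu$ with $e\ge w^2/C$. By (5.6) and (5.9), the density there and on $\Upsilon$ has the sign of $-\rho'$. At least one contact point exists, and $d=\rho$ at it. By (5.7), these pieces contribute at least $e^{-(2\mu\rho+o(1))/\varepsilon}$ in absolute value.

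Outside $\mathcal R$, compactness gives $d_2\ge\rho+\vartheta$ on $\{d_1\le\rho+\vartheta\}$ if $\vartheta$ is small. Hence $w\le e^{-(\mu(\rho+\vartheta)-o(1))/\varepsilon}$ on the remaining part of the level set $\{d_1=\rho+\vartheta\}$. The same bound holds on the two segments of $\partial\mathcal R$ joining this level set to $\Upsilon$, because $w$ is convex in $x_1$ and minimal on $\Upsilon$. All these pieces are negligible. The total flux is therefore nonzero and has the sign of $-\rho'$.

By (5.1), the total flux also equals

$$\varepsilon a_1\int p_1\zeta(z)\,X\cdot\nabla u\,dx=-\varepsilon a_1\Big(\sigma_*\int_{\Gamma_1}(X\cdot n)^2+o(1)\Big).$$

Thus $a_1<0$ if $\xi_1=\xi_-$, and $a_1>0$ if $\xi_1=\xi_+$. Both contradict Proposition 2.1(ii). Hence $\xi$ is interior and $a=0$. ∎

## 6. Proof of the main result

*Proof of Theorem 1.1.* Suppose the theorem fails. Then there are $\varepsilon_j\to0$ and $D_j\ge D_0$ for which no solution has the stated properties with $C=j$. Passing to a subsequence, we may assume $1/D_j\to\beta$. It suffices to construct solutions along this subsequence with a fixed constant $C$ and with $E$ approaching $\mathcal K$.

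All members of $\mathcal K$ have the same perimeter, so they define the same polynomial $q$. By Lemma 4.1, some $E_0\in\mathcal K$ minimizes $q\circ H$. Let $H_0=H(E_0)$. Since $q$ is nonconstant, a member of $\mathcal K$ near $E_0$ has the same value of $q\circ H$ only if it belongs to $\mathcal K_{H_0}$.

If $E_0$ is isolated in $\mathcal K_{H_0}$, Theorem 1.2 gives the solutions. This settles case (c) by hypothesis and case (b) by Proposition 4.2.

In case (a) it remains to treat (R) and (C). Suppose first that $\Omega$ is a disc or a circular annulus. Every arc is then mobile, so the interface of $E_0$ is a single arc or a pair of radial chords. Thus $E_0$ is symmetric under a reflection. The nearby members of $\mathcal K_{H_0}$ are its small rotations, and only $E_0$ is invariant under that reflection. Theorem 1.2 applies with the group generated by the reflection. For every other $\Omega$, Proposition 5.2 or 5.3 gives the solutions. ∎

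**Remark 6.1.** We have not proved existence for every smooth domain in every dimension. Analyticity is used in Lemma 3.1 and in Sections 4 and 5. For analytic domains with $3\le N\le7$, the only case left open is that of infinitely many isoperimetric sets with the same volume and mean curvature. We have no classification of such families comparable to Proposition 4.2. The dynamical stability of the solutions is not addressed here.
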